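\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\LR}{\mathrm{LR}}
\newcommand{\cLR}{\mathcal{LR}}
\DeclareMathOperator{\rsh}{rsh}
\DeclareMathOperator{\evac}{evac}

\title[Partial rectification and LR symmetries]{Partial rectification and the action of $\mathbb Z_2\times D_3$\\ on Littlewood--Richardson tableaux, puzzles and hives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Azenhas, Conflitti and Mamede. The group $\mathbb Z_2\times D_3$ acts faithfully on Littlewood--Richardson (LR) tableaux, companion tableaux, hives and puzzles. A subgroup $H$ of index two acts in linear time, through puzzle dualities and rotations, and the six remaining elements are linearly equivalent to the Sch\"utzenberger involution. The proof rests on one observation: switching a tableau with a Yamanouchi tableau rectifies its top rows first. Applied to an LR tableau, to its transpose and to its rotation, this gives all the tableau identities in the theorem.
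\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to derive the uniform description of the LR symmetries, due to Azenhas, Conflitti and Mamede \cite{ACM,ACM09}, from a single elementary lemma. Pak and Vallejo \cite{PV1,PV2} had shown that the cyclic symmetries have linear cost and that commutativity is linearly equivalent to the Sch\"utzenberger involution. They asked about conjugation. The answer in \cite{ACM} places conjugation and commutativity in one group action. Its proof uses crystal reflection operators, the Burge correspondence, Lascoux's double crystal, switching of row strict with column strict tableaux, migration in mosaics, and the coincidence of LR commuters.

Several parts of that theorem have separate proofs elsewhere. Thomas and Yong \cite{TY} proved the braid relation for switching in a rectangle by analysing evacuation growth diagrams. Its crystal form is the case of three tensor factors in recent work of Frieden, Pylyavskyy and Rybnikov \cite{FPR}. Gillespie and Levinson \cite[\S2.2.2]{GL} rotate and transpose dual equivalence classes, and they identify the composite on LR tableaux; this is Proposition~\ref{p:loz} below. Danilov and Koshevoy \cite{DK} showed that switching agrees with the Henriques--Kamnitzer commuter \cite{HK}; see also \cite{Az}. Purbhoo \cite{Pu} related the symmetries of puzzles to \emph{jeu de taquin} through mosaics.

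We use none of these results. As in \cite{BSS,vL,GL}, we view an LR tableau as a dual equivalence class, so that all relations of the group but one are evident. Lemma~\ref{l:key} then computes the switch of a class from the rectified shapes of its top rows. The lemma is close to the classical description of dual equivalence by recording tableaux \cite{Ha,vL}, and we claim no novelty for it. Our contribution is that it replaces all the tableau arguments above. In particular, the missing relation becomes a count of cells, with no use of evacuation. Puzzles are handled by noting that two of their trails cross at most once.

\subsection{LR coefficients and their twelve symmetries}
Fix $0<d<n$, put $m=n-d$, and let $D$ be the rectangle with $d$ rows and $m$ columns. We use the French convention: the cell $(i,j)$ lies in the $i$th row from the bottom and the $j$th column from the left. For $\lambda\subseteq D$, let $\lambda^t$ be the conjugate and let $\lambda^\vee_i=m-\lambda_{d+1-i}$. Let $\LR(\mu,\nu,\lambda)$ be the set of LR tableaux of shape $\lambda^\vee/\mu$ and content $\nu$. We call $(\mu,\nu,\lambda)$ their \emph{boundary}; it satisfies
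\begin{equation}\label{e:size}
|\mu|+|\nu|+|\lambda|=dm .
\end{equation}
The LR coefficient $|\LR(\mu,\nu,\lambda)|$ is invariant under $\mathbb Z_2\times D_3=\langle\tau\rangle\times\langle\varsigma_1,\varsigma_2\rangle$. Here $\tau$ conjugates the three partitions, $\varsigma_1$ exchanges the first two, $\varsigma_2$ the last two, and $\varsigma=\varsigma_1\varsigma_2\varsigma_1$ the first and the last. The subgroup $H=\langle\tau\varsigma_1,\tau\varsigma\rangle\simeq D_3$ has index two.

\subsection{The set $\cLR$ and its involutions}
Let $\cLR$ be the set of LR tableaux in $D$ or in $D^t$. A tableau always carries its rectangle and its inner and outer shapes. We write everything for $D$; for $D^t$, exchange $d$ and $m$. Maps are composed from right to left.

A cell of $T$ has \emph{rank} $l$ if it is the $l$th from the right among the cells with the same entry.

\begin{definition}\label{d:suits}
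Let $T\in\LR(\mu,\nu,\lambda)$. Define three fillings in $D^t$.
\begin{enumerate}
\item $\blacklozenge T$ has shape $\mu^{\vee t}/\lambda^t$. Its entry at $(m+1-j,d+1-i)$ is the rank of the cell $(i,j)$ of $T$.
\item $\spadesuit T$ has outer shape $\lambda^{\vee t}$. Its column $i$ lists, in increasing order, those $j\le\lambda^\vee_i$ for which column $j$ of $T$ does not contain $i$.
\item Let $F_i$ be the increasing list of those $j$, $\mu_i<j\le m$, for which row $i$ of $T$ has no cell of rank $m+1-j$. Then $\clubsuit T$ has inner shape $\mu^t$. Its row $j$ lists the position of $j$ in each of $F_1,\dots,F_d$ that contains $j$.
\end{enumerate}
\end{definition}

These are the maps of \cite{ACM} in closed form. There, $\spadesuit$ fills column $j$ of $\mu$ with a new letter $j$ and moves each entry $i$ of $T$ vertically to row $i$; (2) records the new letters then found in each row. Likewise, $\clubsuit$ fills each row of $D/\lambda^\vee$ with new letters $1,2,\dots$ and moves each entry of rank $l$ horizontally to column $m+1-l$; (3) records the new letters then found in each column.

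The other maps involve \emph{jeu de taquin}, recalled in Section~\ref{s:pre}. Let $Y(\mu)$ be the Yamanouchi tableau of shape $\mu$, whose row $i$ is filled with $i$. The \emph{commuter} $\rho_1$ sends $T$ to what becomes of $Y(\mu)$ when it is switched with $T$. The commuter $\rho_2$ does the same with the LR tableau of shape $D/\lambda^\vee$. The third commuter is $\rho T=(eT)^\bullet$, where $e$ is reversal and $\bullet$ is rotation. The \emph{transposer} of \cite{ACM} is $\varrho=\blacklozenge\rho$. The transposer $\varrho^{BSS}$ of \cite{BSS} sends $T$ to the LR tableau dual equivalent to the transpose of its standardization.

\subsection{The action of $H$ and of the other coset}
We write $L(T)$ and $G(T)$ for the left and right companions of $T$. Tableaux, companions, hives and puzzles are stored, with their boundaries, in arrays of size $O(n^2)$. \emph{Linear time} means $O(n^2)$ arithmetic operations on integers of $O(\log n)$ bits. Two maps are \emph{linearly equivalent} if each can be computed by one call of the other and linear time work.

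\begin{theorem}[Azenhas--Conflitti--Mamede]\label{t:main}\leavevmode
\begin{enumerate}
\item[(a)] There is an action $\varpi$ of $\mathbb Z_2\times D_3$ on $\cLR$, lifting the action on boundaries, with
\[
\begin{array}{c|ccccccc}
g&\tau\varsigma_1&\tau\varsigma_2&\tau\varsigma&\varsigma_1&\varsigma_2&\varsigma&\tau\\ \hline
\varpi(g)&\spadesuit&\clubsuit&\blacklozenge&\rho_1&\rho_2&\rho&\varrho=\varrho^{BSS}.
\end{array}
\]
It is faithful for $n\ge3$.
\item[(b)] Tao's bijection carries the three puzzle dualities to $\spadesuit$, $\clubsuit$ and $\blacklozenge$.
\item[(c)] One has $L(T)=G(\blacklozenge\spadesuit T)$ and $G(\rho T)=\evac G(T)$. The left and right companions of $\rho_1T$ are $\evac G(T)$ and $\evac L(T)$.
\item[(d)] The group $H$ acts in linear time on LR tableaux, companions, hives and puzzles. The six elements outside $H$ are linearly equivalent to one another, to the reversal of LR tableaux, and to the evacuation of their companions.
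\end{enumerate}
\end{theorem}

Two points are left implicit in \cite{ACM}. First, for $n=2$ the set $\cLR$ has three elements, so no action is faithful. Second, the size of the input must reflect both sides of $D$. If a tableau is stored as a $d\times d$ matrix of binary integers, as in \cite{PV2}, conjugation can enlarge it exponentially. For the commuters this issue does not arise; see Remark~\ref{r:PV}.

The identifications of further commuters with $\rho_1$, and of the White--Hanlon--Sundaram map with $\varrho^{BSS}$, are quoted in \cite{ACM} from \cite{Az,BSS}. They combine with Theorem~\ref{t:main} in the same way.

\subsection{Organization}
Section~\ref{s:pre} states the classical facts we need. Section~\ref{s:key} proves the lemma on partial rectification and identifies $\spadesuit$, $\blacklozenge$ and $\clubsuit$. Part (a) is proved in Section~\ref{s:action}, part (b) in Section~\ref{s:puzzle}, and parts (c) and (d) in Section~\ref{s:comp}.

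\section{Preliminaries on jeu de taquin and dual equivalence}\label{s:pre}

\subsection{Tableaux, companions and hives}
Tableaux are semistandard. The \emph{row word} reads each row from right to left, starting with the bottom row. The \emph{column word} reads each column upwards, starting with the rightmost column. A word is \emph{Yamanouchi} if the content of every prefix is a partition. A tableau is \emph{LR} if its row word is Yamanouchi; its entries in row $i$ are then at most $i$.

For a tableau $S$ we use the following notation:
\begin{itemize}
\item $S^t$ is the transpose of the standardization of $S$;
\item $S^\bullet$ is $S$ turned by $\pi$ in its rectangle, with the alphabet reversed (for LR tableaux and companions the alphabet is $\{1,\dots,d\}$);
\item $S_{>k}$ is the tableau formed by the rows above row $k$;
\item $S^{(k)}$ is the partition formed by the inner shape and the cells with entries at most $k$.
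\end{itemize}

The \emph{right} and \emph{left companions} of an LR tableau $T$ are the tableaux of straight shape given by
\[
G(T)^{(i)}=\text{content of the lowest $i$ rows of }T,\qquad
L(T)^{(d-k)}=\bigl(T^{(k)}_{k+1},\dots,T^{(k)}_d\bigr).
\]
The \emph{hive} of $T$ \cite{Bu,PV1} is the array, indexed by integers $x,y,z\ge0$ with $x+y+z=d$,
\[
h_T(x,y,z)=T^{(x)}_1+\dots+T^{(x)}_{x+y}.
\]
Given the boundary, each of these three objects determines $T$. For $L(T)$ this holds because $T^{(k)}_i=\lambda^\vee_i$ when $i\le k$, and $h_T$ gives $L(T)$ by taking differences.

\subsection{Slides, switching and reversal}
We use four standard facts.

\smallskip\noindent
(J1) \emph{Rectification} \cite[Chapters 1--3 and 5]{Fu}. Slides commute with standardization, transposition and rotation. The rectification of $S$ does not depend on the order of the slides, and it commutes with restriction to the entries at most $k$. We denote its shape by $\rsh S$. A tableau is LR if and only if its column word is Yamanouchi, and if and only if it rectifies to a Yamanouchi tableau.

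\smallskip\noindent
(J2) \emph{Greene's theorem} \cite{Gr}, \cite[\S3.1]{Fu}. Call a set of cells of $S$ a chain if none of them has both a strictly higher row and a strictly larger entry than another. The sum of the first $p$ parts of $\rsh S$ is the largest size of a union of $p$ chains. Hence $\rsh S$ depends only on the multiset of pairs (row, entry), and it is unchanged if the two coordinates are exchanged or both reversed. In particular, $\rsh S^\bullet=\rsh S$.

\smallskip\noindent
(J3) \emph{Dual equivalence} \cite[\S2]{Ha}. Two tableaux of the same shape are dual equivalent if every sequence of slides takes them through the same shapes. It suffices to test slides inside the rectangle. All tableaux of a given straight shape are dual equivalent. The class of $S$ contains exactly one tableau with any prescribed rectification of shape $\rsh S$. In particular, it contains exactly one LR tableau, which we denote by $[S]$.

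\smallskip\noindent
(J4) \emph{Switching} \cite{BSS}. Let the outer shape of $A$ be the inner shape of $B$. Slide $B$ inwards into the cells of $A$, taken in decreasing standard order, and write each entry of $A$ in the cell vacated by its slide. This turns $(A,B)$ into a pair $(B',A')$. The same pair results from sliding $A$ outwards into the cells of $B$, taken in increasing standard order. Switching is an involution, and it commutes with transposition and rotation.

\smallskip
The \emph{reversal} $eS$ is the tableau dual equivalent to $S$ with the same rectification as $S^\bullet$. For a straight shape it is the rectification of $S^\bullet$, called the \emph{evacuation} $\evac S$ or the Sch\"utzenberger involution.

\subsection{The evident relations}
From now on $t=\varrho^{BSS}$, so that $tT=[T^t]$.

\begin{lemma}\label{l:class}
Let $S$ have inner shape $\mu$. Let $A$ be any tableau of shape $\mu$, and let $(A,S)$ switch to $(S',A')$. Then
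\[
t[S]=[S^t],\qquad \rho[S]=[S^\bullet],\qquad \rho_1[S]=[A'].
\]
Consequently $t$, $\rho$ and $\rho_1$ are involutions, $t$ commutes with $\rho$ and $\rho_1$, and $\rho_2=\rho\rho_1\rho$.
\end{lemma}

\begin{proof}
Put $T=[S]$. Transposition and rotation commute with slides, so they preserve dual equivalence. This gives the first formula. The tableau $eT$ is dual equivalent to $S$ and joined to $T^\bullet$ by slides. So $(eT)^\bullet$ is dual equivalent to $S^\bullet$ and joined to $T$ by slides, hence LR. This gives the second.

The tableau $A'$ records the shapes taken by $S$, so it is unchanged when $S$ is replaced by $T$. It is also obtained from $A$ by slides prescribed by $T$, so its class is unchanged when $A$ is replaced by $Y(\mu)$. It then becomes the LR tableau $\rho_1T$. This gives the third formula.

The consequences follow from (J4). For the last one, rotate the switching that defines $\rho_2T$; this gives $\rho\rho_2T=\rho_1\rho T$.
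\end{proof}

Note that $t$, $\rho$ and $\rho_1$ change the boundary by $\tau$, $\varsigma$ and $\varsigma_1$ respectively.

\section{Partial rectification and the linear cost involutions $\spadesuit$, $\blacklozenge$, $\clubsuit$}\label{s:key}

\subsection{Switching with a Yamanouchi tableau}

\begin{lemma}\label{l:key}
Let $S$ be any tableau, with outer shape $\kappa$. For every $k$,
\[
(\rho_1[S])^{(k)}=(\kappa_1,\dots,\kappa_k,\ \rsh S_{>k}).
\]
\end{lemma}

\begin{proof}
Switch $(Y(\mu),S)$, where $\mu$ is the inner shape of $S$. Then $Y(\mu)$ becomes an LR tableau, which is $\rho_1[S]$. The entries of $Y(\mu)$ larger than $k$ are used first, and after their slides the outer shape of $S$ is $(\rho_1[S])^{(k)}$. These entries fill the part of $\mu$ above row $k$, and an empty cell only moves up or right. So their slides fix the lowest $k$ rows and rectify $S_{>k}$.
\end{proof}

Since $\rho_1$ is injective, we obtain a test for dual equivalence.

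\begin{corollary}\label{c:test}
If $S$ and $\tilde S$ have the same shape and $\rsh S_{>k}=\rsh\tilde S_{>k}$ for all $k$, then $[S]=[\tilde S]$.
\end{corollary}

The lemma is useful because a prefix of a Yamanouchi word is Yamanouchi. By (J1), this has the following consequence.
\begin{equation}\label{e:prefix}
\parbox{0.82\textwidth}{\emph{Any number of lowest rows, or of rightmost columns, of an LR tableau form an LR tableau. Their rectified shape is therefore their content.}}
\end{equation}
Transposition turns the rightmost columns into the top rows, and rotation turns the lowest rows into the top rows. So Lemma~\ref{l:key} can be evaluated on $T^t$ and on $T^\bullet$ without performing a slide. For instance,
\begin{equation}\label{e:rot}
\rsh\,(T^\bullet)_{>k}=G(T)^{(d-k)}.
\end{equation}

\subsection{Identification of the three maps}
Let $T\in\LR(\mu,\nu,\lambda)$.

\begin{proposition}\label{p:spade}
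$\spadesuit=\rho_1t$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{l:key} to $T^t$, and put $U=\rho_1tT$. By \eqref{e:prefix}, column $i$ of $U^{(j)}$ has height
\[
\min(\lambda^\vee_i,j)+\#\{\text{entries $i$ of $T$ to the right of column $j$}\}.
\]
Subtract the same expression for $j-1$. We find that column $i$ of $U$ contains $j$ exactly when $j\le\lambda_i^\vee$ and column $j$ of $T$ does not contain $i$.
\end{proof}

\begin{proposition}\label{p:loz}
$\blacklozenge=t\rho$.
\end{proposition}

\begin{proof}
We first check that $\blacklozenge T$ is semistandard. Both words of $T$ read equal entries from right to left. Take consecutive cells in either word, with entries $k$ and $k'$, and let $\alpha$ be the content of the prefix ending at the first. Their ranks are $\alpha_k$ and $\alpha_{k'}+1$. If the second cell is the left neighbour of the first, then $k'\le k$, so $\alpha_{k'}+1>\alpha_k$. If it is the upper neighbour, then $k'>k$, so $\alpha_{k'}+1\le\alpha_k$ by the Yamanouchi condition. These are the column and row conditions for $\blacklozenge T$.

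The column word of $\blacklozenge T$ lists the ranks along the row word of $T$. A prefix of content $\alpha$ thus gives a prefix of content $\alpha^t$. Hence $\blacklozenge T$ is LR, and its columns to the right of column $k$ have content conjugate to $G(T)^{(d-k)}$. By \eqref{e:prefix} and \eqref{e:rot}, Corollary~\ref{c:test} applies to $(\blacklozenge T)^t$ and $T^\bullet$. It gives $t\blacklozenge T=\rho T$.
\end{proof}

\begin{proposition}\label{p:club}
$\clubsuit=\blacklozenge\spadesuit\blacklozenge$.
\end{proposition}

\begin{proof}
Column $d+1-i$ of $\blacklozenge T$ reaches height $m-\mu_i$ and holds the ranks of row $i$ of $T$. So column $m+1-j$ of $\spadesuit\blacklozenge T$ contains $d+1-i$ exactly when $j\in F_i$. The rank of that entry is the position of $j$ in $F_i$. Applying $\blacklozenge$ writes these ranks in row $j$, in order of increasing $i$, beside the inner shape $\mu^t$.
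\end{proof}

\section{Rotation of hives, the group action and the coincidence of LR transposers}\label{s:action}

Put $r=\rho_1\rho=\spadesuit\blacklozenge$. It sends $\LR(\mu,\nu,\lambda)$ to $\LR(\nu,\lambda,\mu)$. Lemma~\ref{l:key} for $T^\bullet$, together with \eqref{e:rot}, reads
\begin{equation}\label{e:r}
(rT)^{(k)}=\bigl(\mu^\vee_1,\dots,\mu^\vee_k,\ G(T)^{(d-k)}\bigr).
\end{equation}

\begin{example}
Let $d=3$, $m=4$ and $(\mu,\nu,\lambda)=(210,320,310)$. With dots marking inner shapes,
\[
T=\begin{matrix}2\\ \cdot&1&2\\ \cdot&\cdot&1&1\end{matrix}\qquad
\spadesuit T=\begin{matrix}1\\ \cdot&2\\ \cdot&\cdot\\ \cdot&\cdot&1\end{matrix}\qquad
\blacklozenge T=\begin{matrix}2\\ \cdot&3\\ \cdot&1&2\\ \cdot&\cdot&1\end{matrix}\qquad
rT=\begin{matrix}1&2\\ \cdot&\cdot&1\\ \cdot&\cdot&\cdot&1\end{matrix}
\]
The lowest three, two and one rows of $T$ have contents $320$, $31$ and $2$, and $\mu^\vee=432$. Formula \eqref{e:r} gives the chain $320\subset431\subset432$, which is that of $rT$.
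\end{example}

\begin{proposition}\label{p:hive}
For $T\in\LR(\mu,\nu,\lambda)$,
\[
h_{rT}(x,y,z)=h_T(y,z,x)+mx-|\mu|.
\]
Consequently $r^3=1$.
\end{proposition}

\begin{proof}
Let $N$ be the number of entries at most $y$ in the lowest $y+z$ rows of $T$. By definition, $h_T(y,z,x)=\mu_1+\dots+\mu_{y+z}+N$. By \eqref{e:r}, $h_{rT}(x,y,z)=\mu_1^\vee+\dots+\mu_x^\vee+N$. The difference is $mx-|\mu|$. Applying this three times and using \eqref{e:size},
\[
h_{r^3T}(x,y,z)-h_T(x,y,z)=m(x+y+z)-|\mu|-|\nu|-|\lambda|=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(a)]
The group is generated by the involutions $\tau,\varsigma_1,\varsigma$, subject to $\tau$ being central and $(\varsigma_1\varsigma)^3=1$. By Lemma~\ref{l:class} and Proposition~\ref{p:hive}, sending them to $t,\rho_1,\rho$ defines an action, which lifts the action on boundaries. Since $\varsigma_2=\varsigma\varsigma_1\varsigma$, we get $\varpi(\varsigma_2)=\rho_2$. Propositions~\ref{p:spade}--\ref{p:club} give the images of $\tau\varsigma_1$, $\tau\varsigma$ and $\tau\varsigma_2$. Finally, $\varrho=\blacklozenge\rho=t=\varrho^{BSS}$.

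A nontrivial normal subgroup of $\mathbb Z_2\times D_3$ contains $\varsigma_1\varsigma$ or $\tau$. The first moves the empty tableau of boundary $(\emptyset,\emptyset,D)$. The second moves $Y((2))$, which fits in $D$ or $D^t$ when $n\ge3$. So the action is then faithful.
\end{proof}

\section{The $H$--symmetries as puzzle dualities and rotations}\label{s:puzzle}

\subsection{Puzzles, trails and Tao's bijection}
Take an equilateral triangle of side $n$, with bottom side $a$, left side $b$ and right side $c$. A unit rhombus has \emph{type} $(u,v)$ if it has two edges parallel to $u$, labelled $1$, and two edges parallel to $v$, labelled $0$. A \emph{puzzle} \cite{KTW} is a tiling of the triangle, with matching labels, by unit triangles labelled all $0$ or all $1$ and by rhombi of types $(a,b)$, $(b,c)$ and $(c,a)$.

Read each side clockwise. A word with $d$ ones and $m$ zeros encodes the partition whose $i$th part is the number of zeros after the $i$th one. Let $a,b,c$ carry $\mu,\nu,\lambda$. A \emph{duality} reflects the puzzle in an axis of the triangle and exchanges the labels $0$ and $1$. It swaps two of the partitions and conjugates all three.

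Fix a label and two sides $u,v$. Each piece has either no edge or two edges that carry this label and are parallel to $u$ or $v$. In the latter case, join their midpoints. The segments form disjoint paths from $u$ to $v$, called \emph{trails}. To see this, take the label $1$ and the sides $a,c$. Each segment is parallel to $a$ or $b$; direct it from left to right. It then crosses horizontal edges upwards and the other edges rightwards, so the directions agree along a path and there are no cycles. The other five cases follow by rotation and duality.

Trails of label $1$ are those of Tao's bijection; for paths of both labels, compare \cite{ZJ}. We name four families, each listed from the corner where its two sides meet:
\[
\begin{array}{ll}
R_1,\dots,R_d:\ \text{label $1$, sides $a,c$};\qquad& C_m,\dots,C_1:\ \text{label $0$, sides $a,c$};\\[2pt]
E_d,\dots,E_1:\ \text{label $1$, sides $b,c$};& K_m,\dots,K_1:\ \text{label $0$, sides $a,b$}.
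\end{array}
\]
A rhombus of type $(c,a)$ lies on one trail of each family.

\emph{Tao's bijection} \cite{Va}, \cite[\S5.1]{Pu}, from the puzzles with these sides to $\LR(\mu,\nu,\lambda)$, is as follows. To read row $i$ of $T$, follow $R_i$ from $a$ to $c$, and write $k$ at each rhombus of type $(c,a)$ that lies on $E_k$.

\subsection{The three dualities}

\begin{lemma}\label{l:trail}
A rhombus of type $(c,a)$ lying on $R_i$, $C_j$, $E_k$ and $K_l$ corresponds to the cell $(i,j)$ of $T$, which has entry $k$ and rank $l$. The trails $E_k$ and $C_j$ meet in a rhombus of type $(b,c)$ exactly when $j\le\lambda_k^\vee$ and column $j$ of $T$ does not contain $k$.
\end{lemma}

\begin{proof}
The trails $R_i$ and $C_j$ can meet only in rhombi of type $(c,a)$, and the same holds for $E_k$ and $K_l$. The trails $E_k$ and $C_j$ can meet only in types $(c,a)$ and $(b,c)$. Heading for $c$, they have directions $0^\circ,120^\circ$ in the first type and $-60^\circ,60^\circ$ in the second. So for each of these three pairs all crossings have the same sign. As a trail cuts the triangle in two, each pair crosses at most once.

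The trails of a family are nested. The crossings and their order are therefore forced by the endpoints, which are read from the sides:
\begin{itemize}
\item starting from $a$, the trail $R_i$ meets $C_{\mu_i+1},\dots,C_{\lambda_i^\vee}$ in this order;
\item starting from $c$, the trail $E_k$ meets $C_{\lambda^\vee_k},\dots,C_1$ in this order;
\item starting from $c$, the trail $E_k$ meets $K_1,\dots,K_{\nu_k}$ in this order.
\end{itemize}
The first line identifies the cell. By the second, $E_k$ visits the cells with entry $k$ from right to left, and its other crossings with $C_1,\dots,C_{\lambda_k^\vee}$ have type $(b,c)$. The third line then identifies the rank.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(b)]
Use primes for the dual puzzle and its tableau. The duality exchanging $a$ and $c$ preserves the type $(c,a)$ and sends $R_i,C_j,K_l$ to $C'_{d+1-i},R'_{m+1-j},E'_l$. So the entry of $T'$ at $(m+1-j,d+1-i)$ is the rank of $(i,j)$, that is, $T'=\blacklozenge T$.

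The duality exchanging $a$ and $b$ turns type $(b,c)$ into type $(c,a)$ and sends $E_k,C_j$ to $C'_k,E'_j$. So column $k$ of $T'$ contains $j$ exactly when $E_k$ and $C_j$ meet in type $(b,c)$, that is, $T'=\spadesuit T$.

The third duality is the conjugate of the second by the first, so it gives $\blacklozenge\spadesuit\blacklozenge=\clubsuit$. The two rotations of the puzzle correspond to $r^{\pm1}$.
\end{proof}

\section{The action on LR companion pairs and linear equivalence to evacuation}\label{s:comp}

\subsection{Companion pairs}
It remains to apply Lemma~\ref{l:key} to $T$ itself.

\begin{proof}[Proof of Theorem~\ref{t:main}(c)]
Formula \eqref{e:r} says that $L(rT)=G(T)$. Since $r^{-1}=\blacklozenge\spadesuit$, this is the first assertion.

An entry $p$ in row $i$ of $T$ corresponds to an entry $i$ in row $p$ of $G=G(T)$. By (J2), $T_{>k}$ has the same rectified shape as the part of $G$ with entries larger than $k$, and hence as the part of $G^\bullet$ with entries at most $d-k$. Lemma~\ref{l:key} and (J1) now give
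\[
L(\rho_1T)^{(d-k)}=\rsh T_{>k}=(\evac G)^{(d-k)}.
\]
Thus $L(\rho_1T)=\evac G(T)$. Replacing $T$ by $\rho_1T$ gives $G(\rho_1T)=\evac L(T)$. Finally, $G(\rho T)=L(r\rho T)=L(\rho_1T)=\evac G(T)$.
\end{proof}

Transport the action to right companions by $gG(T)=G(\varpi(g)T)$. Then $\rho$ acts as evacuation, and the companion pair of $\varpi(g)T$ is $(\blacklozenge\spadesuit\,gG,\ gG)$. This describes all twelve symmetries on companion pairs, and so on hives.

\subsection{Computational cost}

\begin{proof}[Proof of Theorem~\ref{t:main}(d)]
To compute $\blacklozenge T$, read $T$ once with a counter for each letter. To compute $\spadesuit T$, tabulate which letters occur in which columns. Each takes $O(dm)$ operations, and these two maps generate $\varpi(H)$.

Passing between the models also takes linear time. Counting cells gives the recording matrix of $T$, whose $(i,k)$ entry is the number of $k$'s in row $i$. Companions and hives are obtained from it, and conversely, by partial sums and differences. A puzzle gives $T$ by following its trails.

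To recover the puzzle from $T$, note that $R_i$ runs parallel to $b$ except in type $(c,a)$, and $E_k$ runs parallel to $a$ except in type $(b,c)$. Consider the rhombus of a cell $(i,j)$ with entry $k$ and rank $l$. By the proof of Lemma~\ref{l:trail}, it is preceded by $j-\mu_i-1$ rhombi of type $(c,a)$ on $R_i$ from $a$, and by $\lambda^\vee_k-j-l+1$ rhombi of type $(b,c)$ on $E_k$ from $c$. This gives its distances from $b$ and $a$, hence its position. The other two types are placed in the same way from $\spadesuit T$ and $\clubsuit T$. The labels of the triangles then propagate from the rhombi and the sides.

The six maps outside $\varpi(H)$ are the products $h\rho$ with $h\in\varpi(H)$, so they are linearly equivalent. The identities $\rho T=(eT)^\bullet$ and $G(\rho T)=\evac G(T)$ make $\rho$ linearly equivalent to reversal and to evacuation.
\end{proof}

\begin{remark}\label{r:PV}
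Every tableau $G$ of straight shape on $\{1,\dots,d\}$ is a right companion, in a wide enough rectangle. Indeed, let row $i$ of $T$ list the rows of the $i$'s in $G$, and place the rows of $T$ in disjoint sets of columns. The columns of $G$ are strict, so $T$ is LR. Thus $\rho$ computes the evacuation of any tableau.

Moreover, $T\leftrightarrow G(T)$, the rotation $\bullet$ and, by \eqref{e:r}, the map $r$ take $O(d^2)$ arithmetic operations on $d\times d$ recording matrices, whatever the value of $m$. So $\rho$, $\rho_1=r\rho$, $\rho_2=r^{-1}\rho$, reversal and evacuation are also equivalent in the compressed encoding of \cite{PV2}.
\end{remark}

\end{document}
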